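\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}
{\hfill$\square$\end{trivlist}}

\def\mr{{\mathbb{R}}}
\def\mb{{\mathbb{B}}}
\def\md{{\mathbb{D}}}
\def\rma{{\mathbb{T}}}
\def\bx{{\pmb x}}
\def\by{{\pmb y}}
\def\bu{{\pmb u}}
\def\bv{{\pmb v}}
\def\bw{{\pmb w}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\inn}{in}

\begin{document}

\title{Tropical ideals from division rings and the undecidability of the realizability problem for tropical schemes}
\author{Claude}
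\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that no algorithm can decide whether a given tropical variety is the variety of a tropical ideal with a given Hilbert polynomial. To every connected matroid $M$ of rank at least two are attached a union $X_M$ of three dimensional tropical linear spaces and a cubic polynomial $P_M$. A tropical ideal with these invariants exists if and only if $M$ is representable over a division ring, whereas it can be chosen to come from a classical ideal if and only if $M$ is representable over a field. The division ring is recovered from the tropical ideal by proving that a connected matroid of rank at least four which has a tensor product with every planar graph is representable over a division ring. It is also shown that Gotzmann's persistence theorem has no effective analogue for tropical ideals.
\end{abstract}

\section{Introduction}\label{sec:intro}

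Tropical varieties are polyhedral complexes, and they forget most of the equations from which they arise. Tropical scheme theory seeks to retain these equations by developing commutative algebra over the tropical semifield $\rma$. It started with the bend congruences of \cite{GG16}. Jo\'o and Mincheva \cite{JM18} then introduced prime congruences and proved a Nullstellensatz for finitely generated congruences, sharpening a result of \cite{BE17}. Maclagan and Rinc\'on \cite{MR18} defined subschemes of tropical projective space by {\it tropical ideals}, the ideals whose graded pieces are valuated matroids. Such an ideal has a Hilbert polynomial, and its variety is a finite polyhedral complex whose top dimensional part is balanced \cite{MR22}. The Nullstellensatz of \cite{JM18} has been extended to the bend congruences of tropical ideals in \cite{FM26}.

These results pass from equations to their solutions. Much less is known in the opposite direction. Draisma and Rinc\'on \cite{DR21} asked which balanced complexes are varieties of tropical ideals, and found an obstruction in the failure of matroids to have tensor products \cite{LV81}. The closely related symmetric powers of matroids are studied in \cite{And24} and \cite{Nak26}. On the other side, \cite{MR18} and \cite{FGGM25} construct tropical ideals that are not tropicalizations, although these have the variety and the Hilbert polynomial of a classical line or hypersurface. How to describe tropical ideals by finite data, and how to compute with them, are Questions 1.9.2 and 1.9.3 of \cite{GKMV26}.

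\par\smallskip
We study the realizability problem for the two basic invariants of a tropical scheme: given a complex $X$ and a polynomial $P$, is there a tropical ideal with variety $X$ and Hilbert polynomial $P$? In other words, does $X$ occur on the tropical Hilbert scheme of $P$? Our main result, Theorem \ref{thm:undecidable}, is that {\it this problem is undecidable}. Hence no criterion that can be checked in finitely many steps describes the pairs $(X,P)$ that occur.

The reason is that tropical ideals see noncommutative linear algebra. To a connected matroid $M$ we attach an explicit pair $(X_M,P_M)$, where $X_M$ is a union of translates of one three dimensional tropical linear space. In Theorem \ref{thm:main} we prove that this pair comes from a tropical ideal exactly when $M$ is representable over a division ring, and from a classical ideal exactly when $M$ is representable over a field. The first property of $M$ is undecidable by a theorem of K\"uhne, Pendavingh and Yashfe \cite{KPY23}, which rests on \cite{Mac73}. The second one is decidable. The same method shows that one cannot decide whether given linear and quadratic polynomials lie in a tropical ideal with a given Hilbert function (Theorem \ref{thm:equations}). Moreover, no computable function bounds the degree up to which one has to check this (Corollary \ref{cor:gotzmann}). A different undecidability result about the supports of the polynomials in a classical ideal was recently obtained in \cite{BHK26}.

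\par\smallskip
The main task is to produce a division ring from a tropical ideal. The closest earlier result is that of B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o and Schwarcz \cite{BGI25}: a connected matroid is representable over a division ring if and only if it has a $k$-fold iterated tensor product with $U_{2,3}$ for every $k$. Following \cite{DR21}, one can find such a product in a tropical ideal by adding new variables for each copy of $U_{2,3}$. This needs unboundedly many variables, while we must work with a single ideal. We show in Theorem \ref{thm:planar} that tensor products with planar graphs are enough. The plan of that proof, to make one pair of flats modular at a time and then apply the Veblen--Young theorem, is taken from \cite{BGI25}. The gain is that every planar graph is a minor of a grid, and all grids occur among the monomials in five variables.

We do not settle the question of \cite{DR21} in its original form, in which only the variety is prescribed. The Hilbert polynomial is used in an essential way, and the varieties $X_M$ are reducible.

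\par\smallskip
The paper is arranged as follows. Section \ref{sec:ideals} recalls what we need about matroids and tropical ideals. Section \ref{sec:products} treats products with planar graphs. In Section \ref{sec:XM} we define $X_M$ and $P_M$ and determine when they come from a tropical ideal. The undecidability results are derived in Section \ref{sec:undecidable}.

\section{Matroids and tropical ideals}\label{sec:ideals}

We refer to \cite{Oxl11} for matroids. A {\it cycle} of a matroid is a union of circuits, or equivalently a set each element of which lies in the closure of the others. We use two standard facts. If $N$ and $N'$ have the same ground set and every circuit of $N$ is a cycle of $N'$, then $\rk N'\leq \rk N$, with equality only if $N'=N$. A set that meets no circuit of $N$ in exactly one element is a cycle of the dual matroid $N^*$.

A matroid is {\it skew-representable} if it is the matroid of a family of vectors in a vector space over a division ring. Passing to the opposite ring shows that it does not matter whether left or right vector spaces are used. Taking orthogonal complements shows that this property is preserved by duality.

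\par\smallskip
As in \cite{JM18}, we write the elements of $\rma$ as $0$ and $t^c$ with $c\in\mr$, so that addition is the maximum. The subsemifield $\{0,1\}$ is denoted by $\mb$. The coefficient of a monomial $u$ in a polynomial $f$ is denoted by $f_u$.

\begin{definition}{\rm
A homogeneous ideal $I$ of a polynomial semiring over $\rma$ or $\mb$ is a {\it tropical ideal} if it has the following property. Whenever $f,g\in I_d$ and $f_u=g_u\neq 0$, there is an $h\in I_d$ with $h_u=0$ and $h_v\leq f_v+g_v$ for all $v$, with equality if $f_v\neq g_v$.
}
\end{definition}

All tropical ideals in this paper are homogeneous. The supports of the elements of $I_d$ are the cycles of a matroid on the monomials of degree $d$, the {\it underlying matroid} of $I_d$. Its rank $H_I(d)$ is the {\it Hilbert function} of $I$. For large $d$ it agrees with the {\it Hilbert polynomial} of $I$ \cite[Proposition 3.8]{MR18}. A tropical ideal over $\mb$ is the same as a sequence of matroids on the monomials of each degree, such that a variable times a cycle is a cycle.

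The {\it variety} $V(I)$ is the set of points at which every $f\in I$ either takes the value $0$ or has at least two terms of maximal value. For a set $X$ of points we write $X^\circ$ for its part in the torus, where all coordinates are non-zero. A tropical ideal is {\it realizable} if it is the tropicalization of an ideal over a valued field.

Let $\inn(f)$ be the set of monomials that carry the largest coefficient of $f$, with $\inn(0)=\emptyset$. The following is the case of weight zero of \cite[Corollary 3.6]{MR18}.

\begin{proposition}\label{prop:initial}
If $I$ is a tropical ideal, then the sets $\inn(f)$ with $f\in I_d$ are the cycles of a matroid $N_d$ of rank $H_I(d)$.
\end{proposition}

If $I$ is the tropicalization of $J$, then $N_d$ is the matroid of the reduction of $J_d$ to the residue field. In particular it is then representable over a field.

\section{Products of matroids with planar graphs}\label{sec:products}

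By a {\it polymatroid} on a finite set $E$ we mean an integer valued, increasing, submodular function $\rho$ on the subsets of $E$ with $\rho(\emptyset)=0$. We write $X+e$ and $X-e$ for adding and removing an element. The closure $\cl(X)$ consists of the elements $e$ with $\rho(X+e)=\rho(X)$. Disjoint sets $X_1,\dots,X_k$ are {\it skew} if the rank of their union is the sum of their ranks. By submodularity, subsets of skew sets are skew.

We identify a graph with its set of edges, and write $A\times g$ for $A\times\{g\}$. The next definition is a form of the tensor product of \cite{LV81} in which the second factor is graphic.

\begin{definition}{\rm
Let $\rho$ be a polymatroid on $E$ and let $G$ be a graph. A {\it $G$-product} of $\rho$ is a polymatroid $\varphi$ on $E\times G$ satisfying
\begin{itemize}
\item[(P1)] For every forest $F\subseteq G$ and all sets $A_g\subseteq E$, we have $\varphi\big(\bigcup_{g\in F}A_g\times g\big)=\sum_{g\in F}\rho(A_g)$.
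\item[(P2)] For every circuit $C$ of $G$, every $g\in C$ and every $e\in E$, the element $(e,g)$ lies in the closure of $\{e\}\times(C-g)$.
\end{itemize}
We call $\rho$ {\it planar compatible} if it has a $G$-product for every planar graph $G$.
}
\end{definition}

\begin{lemma}\label{lem:grids}
If $\rho$ has $G$-products for arbitrarily large square grids $G$, then $\rho$ is planar compatible.
\end{lemma}
\begin{proof}
Every planar graph is a minor of all sufficiently large square grids \cite{RST94}, so it is enough to pass from $G$ to its minors. Let $\varphi$ be a $G$-product. To delete an edge we restrict $\varphi$. To contract an edge $h$ that is not a loop, we take $W\mapsto\varphi(W\cup (E\times h))-\rho(E)$. This satisfies (P1) because $F+h$ is a forest of $G$ for every forest $F$ of $G/h$. It satisfies (P2) because for every circuit $C$ of $G/h$, one of $C$ and $C+h$ is a circuit of $G$.
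\end{proof}

For $A,B\subseteq E$ put $\delta(A,B)=\rho(A)+\rho(B)-\rho(A\cup B)$. An element $z\in\cl(A)\cap\cl(B)$ of rank $\delta(A,B)$ is called a {\it common information} of $A$ and $B$. It plays the role of the intersection of two subspaces. It is shown in \cite{BGI25} how to obtain such an element from a product with a triangle. The point of the next lemma is that planar compatibility survives when this is done on all edges at once.

\begin{lemma}\label{lem:extension}
Let $\rho$ be a planar compatible polymatroid on $E$ and let $A,B\subseteq E$. Then $\rho$ extends to a planar compatible polymatroid on a set $E+z$, in which $z$ is a common information of $A$ and $B$.
\end{lemma}
\begin{proof}
Put $\delta=\delta(A,B)$ and let $G$ be a square grid. For every edge $g$ add a new vertex and two new edges $g',g''$ that form a triangle with $g$. The resulting graph $G^+$ is planar, so $\rho$ has a $G^+$-product $\varphi$. Set
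$$Z_g=(A\times g')\cup(B\times g'').$$

We first show that for every set of edges $H$ with $g\in H\subseteq G^+\setminus\{g',g''\}$,
\begin{equation}\label{eq:increment}
\varphi(Z_g\cup(E\times H))-\varphi(E\times H)=\rho(A\cup B).
\end{equation}
Let $T$ be a maximal forest in $H$. By (P2), the set $E\times H$ has the same closure as $E\times T$, and $Z_g\cup(E\times H)$ has the same closure as $((A\cup B)\times g')\cup(E\times T)$. Since $T+g'$ is a forest, (\ref{eq:increment}) follows from (P1).

Now define a function $\psi$ on the subsets of $(E+z)\times G$. For $W\subseteq E\times G$ and $F\subseteq G$ let
$$\psi\big(W\cup(\{z\}\times F)\big)=\varphi\Big(W\cup\bigcup_{g\in F}Z_g\Big)-|F|\,\rho(A\cup B).$$
The sets $Z_g$ are disjoint from each other and from $E\times G$, so $\psi$ is submodular. Apply (\ref{eq:increment}) with $H=G^+\setminus\{g',g''\}$. By submodularity, adding $Z_g$ to any subset of $E\times H$ increases $\varphi$ by at least $\rho(A\cup B)$. Hence $\psi$ is increasing. Thus $\psi$ is a polymatroid, and it agrees with $\varphi$ on the subsets of $E\times G$.

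For $X\subseteq E+z$ let $\rho_g(X)=\psi(X\times g)$. This is an extension of $\rho$, and $\rho_g(z)=\delta$ by (P1). The sets $A\times\{g,g'\}$ and $A\times\{g',g''\}$ have the same closure, so
$$\rho_g(A+z)=\varphi\big((A\times g')\cup((A\cup B)\times g'')\big)-\rho(A\cup B)=\rho(A).$$
In the same way $\rho_g(B+z)=\rho(B)$. Therefore $z$ is a common information of $A$ and $B$ in $\rho_g$. In particular $(E+z)\times g$ and $E\times g$ have the same closure in $\psi$. So for a forest $F$ the sets $(E+z)\times g$, $g\in F$, are skew, and
\begin{equation}\label{eq:forest}
\psi\Big(\bigcup_{g\in F}X_g\times g\Big)=\sum_{g\in F}\rho_g(X_g)\qquad\mbox{for all } X_g\subseteq E+z.
\end{equation}

Property (P2) holds in $\psi$ for the elements of $E$, and we now prove it for $z$. Let $C$ be a circuit, $g\in C$ and $F=C-g$. The element $(z,g)$ lies in the closure of $A\times g$, hence in that of $A\times F$. So $\{z\}\times C$ lies in the closure of $A\times F$, and likewise in that of $B\times F$. By submodularity and (\ref{eq:forest}),
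$$\psi(\{z\}\times C)\leq\psi(A\times F)+\psi(B\times F)-\psi((A\cup B)\times F)=|F|\,\delta=\psi(\{z\}\times F).$$
This is (P2) for $z$.

It follows that for every $X\subseteq E+z$ and every $g\in C$ we have
$$\psi(X\times C)=\psi(X\times(C-g))=\sum_{h\in C-g}\rho_h(X).$$
The left side does not depend on $g$, so $\rho_g(X)$ is the same for all $g\in C$. Any two edges of a grid lie on a common circuit. Hence all $\rho_g$ are equal to one extension $\rho_G$ of $\rho$, and $\psi$ is a $G$-product of $\rho_G$.

The values of $\rho_G$ are integers between $0$ and $\rho(E)$. So the same extension occurs for arbitrarily large grids $G$, and it is planar compatible by Lemma \ref{lem:grids}.
\end{proof}

\begin{theorem}\label{thm:planar}
A connected, planar compatible matroid $N$ of rank $r\geq 4$ is skew-representable.
\end{theorem}
\begin{proof}
Let $E_1$ be the ground set of $N$. By repeated use of Lemma \ref{lem:extension} we obtain finite sets $E_1\subseteq E_2\subseteq\cdots$ carrying planar compatible polymatroids, each extending the previous one, such that any two subsets of $E_k$ have a common information in $E_{k+1}$. All of them have rank $r$. Define the rank $\rho(X)$ of a subset $X$ of $\bigcup_k E_k$ as the largest rank of a finite subset of $X$, and let $L$ be the lattice of closed sets.

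Every closed set is the closure of a finite set. Hence for $X,X'\in L$ the intersection $X\cap X'$ contains an element of rank $\delta(X,X')$. Together with submodularity this gives
$$\rho(X)+\rho(X')=\rho(X\vee X')+\rho(X\cap X').$$
As $\rho$ is strictly increasing on $L$, the lattice $L$ is modular. A basis of $N$ gives a chain in $L$ on which $\rho$ takes the values $0,1,\dots,r$. Thus $L$ has length $r$, and $\rho$ is its height function. The closures of the elements of $N$ are atoms, and their join is the largest element of $L$.

A modular lattice of finite length whose largest element is a join of atoms is complemented, and it is a direct product of subspace lattices of irreducible projective geometries \cite[Chapter IV]{Bir67}. Each atom belongs to one factor, and heights add over the factors. Since $N$ is connected and spans $L$, there is only one factor. As $r\geq 4$, the Veblen--Young theorem \cite{VY08} shows that $L$ is the lattice of subspaces of an $r$-dimensional vector space over a division ring. This represents $N$.
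\end{proof}

\subsection{Grids of monomials}

From now on $\by=(y_0,\dots,y_4)$. We denote by $\Mon_b$ the set of monomials of degree $b$ in these variables, and by $\Mon'_b$ the subset of those that only involve $y_0,y_1,y_2$. Note that $|\Mon'_b|=\binom{b+2}{2}$.

\begin{proposition}\label{prop:monomials}
Let $N$ be a connected matroid of rank $r\geq4$ on $E$. Assume that for arbitrarily large $b$ there is a matroid $Q$ on $E\times\Mon_b$ such that:
\begin{itemize}
\item[(a)] $C\times v$ is a cycle of $Q$ for every circuit $C$ of $N$ and every $v\in\Mon_b$.
\item[(b)] $\{e\}\times\{wy_0,wy_1,wy_3\}$ and $\{e\}\times\{wy_0,wy_2,wy_4\}$ are cycles of $Q$ for every $e\in E$ and every $w\in\Mon_{b-1}$.
\item[(c)] $E\times\Mon'_b$ has rank $r\,|\Mon'_b|$ in $Q$.
\end{itemize}
Then $N$ is skew-representable.
\end{proposition}
\begin{proof}
Let $2k\leq b$, and let $G$ be the grid with vertex set
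$$V=\{y_0^{b-i-j}y_1^iy_2^j\mid 0\leq i,j\leq k\}.$$
We identify the horizontal edge joining $wy_0$ and $wy_1$ with the monomial $wy_3$, and the vertical edge joining $wy_0$ and $wy_2$ with $wy_4$. By (b), for each $e\in E$ an edge and its two endpoints form a cycle in $\{e\}\times\Mon_b$. By Lemma \ref{lem:grids} and Theorem \ref{thm:planar}, it suffices to show that the restriction of $Q$ to $E\times G$ is a $G$-product of $N$.

By (a), each set $E\times v$ has rank at most $r$, and if it has rank $r$ then $Q$ restricts to $N$ on it. So by (c) the sets $E\times v$, $v\in V$, are skew copies of $N$. Let $T$ be a spanning tree of $G$ and let $v_0$ be a vertex. Moving outwards from $v_0$ along $T$, we see that $E\times V$ lies in the closure of $E\times(T+v_0)$. Since $|T|+1=|V|$, the sets $E\times g$, $g\in T$, must be skew and of rank $r$. Every forest lies in a spanning tree, so (P1) holds.

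For (P2) fix $e\in E$, and let $R$ be the restriction of $Q$ to $\{e\}\times\Mon_b$, viewed as a matroid on $\Mon_b$. As $N$ has no loops, the set $V$ and all forests of $G$ are independent in $R$. A unit square of the grid has horizontal edges $wy_0y_3$, $wy_2y_3$ and vertical edges $wy_0y_4$, $wy_1y_4$, for some $w\in\Mon'_{b-2}$. By (b) the sets
$$\{wy_0y_3,\ wy_2y_3,\ wy_3y_4\}\qquad\mbox{and}\qquad\{wy_0y_4,\ wy_1y_4,\ wy_3y_4\}$$
are cycles. So the top edge of the square lies in the closure of the other three. It follows that the bottom row of $G$ together with the vertical edges spans all edges. Hence $G$ has rank at most $|V|-1$ in $R$.

Now let $C$ be a circuit of the graph, let $g\in C$, and choose a spanning tree $T\supseteq C-g$. Then $T+g$ has $|V|$ elements, so it contains a circuit $C'$ of $R$. Suppose that some vertex $v$ lies on exactly one edge $h$ of $C'$. Then $h\in\cl(C'-h)\subseteq\cl(V-v)$. But $v$ lies in the closure of $h$ and the other endpoint of $h$, so $v\in\cl(V-v)$, a contradiction. Thus $C'$ is a non-empty subgraph of $T+g$ without leaves. This forces $C'=C$, which proves (P2).
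\end{proof}

\section{The tropical schemes attached to a matroid}\label{sec:XM}

\subsection{The variety $X_M$ and the polynomial $P_M$}

Throughout this section $M$ is a connected matroid of rank at least $2$. For every circuit $C$ of $M$ and every $e\in C$, add a new element $(C,e)$ parallel to $e$. Denote the resulting matroid by $\widetilde M$ and its ground set by $E$, and put
$$N=\widetilde M^*,\qquad r=\rk N=|E|-\rk M.$$
The matroid $N$ is connected. Since $M$ has a circuit with at least three elements, we have $r\geq4$. Moreover, $N$ is skew-representable, or representable over a field, if and only if $M$ is.

We call the following circuits of $\widetilde M$ {\it blocks}:
$$\{e,(C,e)\}\quad\mbox{for }e\in C,\qquad\qquad\{(C,e)\mid e\in C\},$$
where $C$ runs through the circuits of $M$. Let $m$ be the number of blocks. Each block has at least two elements, and two distinct blocks share at most one.

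\begin{lemma}\label{lem:blocks}
\begin{itemize}
\item[(i)] If $N'$ is a matroid of rank $r$ on $E$, and no circuit of $N'$ meets a block in exactly one element, then $N'=N$.
\item[(ii)] There is an ordered set $K_1\subseteq E$ of size $r$ such that every $q\in K_1$ lies in a block that contains no later element of $K_1$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), the blocks are cycles of $N'^*$. Hence $e$ and all its copies $(C,e)$ have the same closure in $N'^*$, and it follows that every circuit of $\widetilde M$ is a cycle of $N'^*$. The two matroids have the same rank, so they are equal.

For (ii), let $B$ be a basis of $M$ and let $K_1=E\setminus B$. For an element $e\notin B$ of $M$, let $C_e$ be its fundamental circuit. List first the elements $(C_e,e')$ with $e'\in B$, then the elements $(C_e,e)$, then the elements $e\notin B$ of $M$, and finally the remaining elements $(C,e)$. The required blocks are, respectively, $\{e',(C_e,e')\}$, $\{(C_e,e')\mid e'\in C_e\}$, $\{e,(C_e,e)\}$ and $\{e,(C,e)\}$.
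\end{proof}

We work with the variables $\bx=(x_i)_{i\in E}$ and $\by$. For a block $S$, let $p_S\in\rma^E$ be the point whose coordinates are $1$ on $S$ and $t^{-1}$ outside $S$. Recording the circuits of a matroid by points of this kind goes back to \cite{DSS05}. Let $Y\subseteq\rma^5$ be the set of points $\beta$ at which both $\max(\beta_0,\beta_1,\beta_3)$ and $\max(\beta_0,\beta_2,\beta_4)$ are attained at least twice.

\begin{definition}{\rm
The variety and the polynomial attached to $M$ are
$$X_M=\{(\lambda p_S,\beta)\mid S\mbox{ is a block},\ \lambda\in\rma,\ \beta\in Y\},$$
$$P_M(d)=m\binom{d+1}{3}+r\binom{d+1}{2}+\binom{d+2}{2}.$$
}
\end{definition}

In tropical projective space $Y$ is a plane, whose part in the torus is a product of two tropical lines. The variety $X_M$ is the union of the joins of $Y$ with the $m$ points $p_S$. Put $\kappa(0)=1$, $\kappa(1)=r$ and $\kappa(a)=m$ for $a\geq2$. Then for all $d\geq0$ we have
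\begin{equation}\label{eq:PM}
P_M(d)=\sum_{a+b=d}\kappa(a)\binom{b+2}{2}.
\end{equation}

\subsection{From a tropical ideal to a division ring}

In this subsection $I\subseteq\rma[\bx,\by]$ is any tropical ideal with $X_M^\circ\subseteq V(I)$. Let $N_d$ be the matroids of Proposition \ref{prop:initial}. For $a+b=d$, let $N_{a,b}$ be obtained from $N_d$ by deleting the monomials of $\bx$-degree less than $a$ and contracting those of $\bx$-degree greater than $a$. It is a matroid on the monomials of bidegree $(a,b)$, and
\begin{equation}\label{eq:sum}
H_I(d)=\sum_{a+b=d}\rk N_{a,b}.
\end{equation}
The cycles of $N_{a,b}$ are the parts of $\bx$-degree $a$ of those sets $\inn(f)$, $f\in I_d$, which contain no monomial of smaller $\bx$-degree. In particular, multiplication by $x_i$ takes them to cycles of $N_{a+1,b}$, and multiplication by $y_k$ takes them to cycles of $N_{a,b+1}$.

We say that a monomial $\bx^\bu\by^\bv$ is {\it supported on} $S$ if $u_i=0$ for all $i\notin S$.

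\begin{lemma}\label{lem:twice}
Let $Z$ be a cycle of $N_{a,b}$, let $S$ be a block, and let $\bw\in\mr^5$ satisfy $t^\bw\in Y$. If the set $Z_S$ of monomials $\bx^\bu\by^\bv\in Z$ supported on $S$ is non-empty, then the maximum of $\bw\cdot\bv$ over $Z_S$ is attained at least twice.
\end{lemma}
\begin{proof}
Choose $f\in I_{a+b}$ that gives rise to $Z$ as above, scaled so that its largest coefficient is $1$. For $\delta>0$ the point $(t^{-\delta}p_S,\,t^{\delta^2\bw})$ lies in $X_M^\circ$. We compare the exponents of the values of the terms of $f$ at this point as $\delta\to0$.

A term in $Z_S$ has exponent $-a\delta+\delta^2\,\bw\cdot\bv$. Any other term of $\inn(f)$ that is supported on $S$ has exponent at most $-(a+1)\delta+O(\delta^2)$. Each remaining term has a coefficient smaller than $1$ or contains a variable $x_i$ with $i\notin S$, so its exponent tends to a negative limit. Thus for small $\delta$ all terms of maximal value lie in $Z_S$. There are at least two of them, because the point lies in $V(I)$.
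\end{proof}

For each $a$ we choose an ordered set $K_a$ of $\kappa(a)$ monomials of degree $a$ in $\bx$. Let $K_0=\{1\}$, and let $K_1$ consist of the variables given by Lemma \ref{lem:blocks} (ii). For $a\geq2$ take one monomial $x_i^{a-1}x_j$ for each block, where $i\neq j$ lie in that block, in any order. In all cases, each $q\in K_a$ is supported on a block on which no later member of $K_a$ is supported. Put
$$B_{a,b}=\{qv\mid q\in K_a,\ v\in\Mon'_b\}.$$

\begin{lemma}\label{lem:lowest}
Let $Z$ be a non-empty cycle of $N_{a,b}$. Then one of the monomials of least $y_0$-degree in $Z$ lies outside $B_{a,b}$. In particular $B_{a,b}$ is independent, and $H_I(d)\geq P_M(d)$ for all $d$.
\end{lemma}
\begin{proof}
Let $c$ be the least $y_0$-degree in $Z$, and suppose that all monomials of $Z$ with $y_0$-degree $c$ lie in $B_{a,b}$. Let $q$ be the first member of $K_a$ that occurs in them. Let $S$ be a block that supports $q$ and no later member of $K_a$. Take $\bw=(-b-1,1,0,1,0)$, so that $t^\bw\in Y$.

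The monomials of $Z_S$ with $y_0$-degree $c$ have the form $q\,y_0^cy_1^jy_2^{b-c-j}$. Their weights $-(b+1)c+j$ are distinct and at least $-(b+1)c$. All other monomials of $Z_S$ have weight at most $-(b+1)(c+1)+b$, which is smaller. This contradicts Lemma \ref{lem:twice}. The inequality now follows from (\ref{eq:PM}) and (\ref{eq:sum}).
\end{proof}

\begin{proposition}\label{prop:necessary}
Assume that $H_I(d)\leq P_M(d)$ for a single $d\geq1$. Then $M$ is skew-representable. If moreover $I$ is realizable, then $M$ is representable over a field.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:lowest}, (\ref{eq:PM}) and (\ref{eq:sum}), the set $B_{a,b}$ is a basis of $N_{a,b}$ whenever $a+b=d$. Put $c=d-1$. Let $z$ be one of $y_3$, $y_4$, or a variable $x_i$ outside $K_1$. Let $Z$ be the fundamental circuit of $y_0^cz$ with respect to $B_{0,c+1}$ or $B_{1,c}$. By Lemma \ref{lem:lowest}, the monomial $y_0^cz$ has the least $y_0$-degree in $Z$. So every monomial of $Z$ is divisible by $y_0^c$.

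Consider first $z=x_i$. We find that the restriction $N'$ of $N_{1,c}$ to $\{y_0^cx_i\mid i\in E\}$ has the basis $y_0^cK_1$, so it has rank $r$. By Lemma \ref{lem:twice} none of its circuits meets a block in exactly one element. Hence $N'=N$ by Lemma \ref{lem:blocks} (i). If $I$ is realizable, then $N_d$ and its minor $N$ are representable over a field. This proves the second assertion.

Next let $z=y_3$, so that $Z\subseteq y_0^c\{y_0,y_1,y_2,y_3\}$. Apply Lemma \ref{lem:twice} with $\bw$ equal to $(0,0,1,0,1)$, $(0,1,0,1,0)$ and $(1,0,0,1,1)$. The first choice shows that $y_0^cy_2\notin Z$. The other two show that $y_0^cy_1$ and $y_0^{c+1}$ lie in $Z$. So $y_0^c\{y_0,y_1,y_3\}$ is a circuit of $N_{0,c+1}$, and by symmetry so is $y_0^c\{y_0,y_2,y_4\}$.

For $b\geq1$ let $Q$ be the restriction of $N_{1,b+c}$ to the monomials $y_0^cx_iv$ with $(i,v)\in E\times\Mon_b$. We check the conditions of Proposition \ref{prop:monomials}. Multiplying the circuits of $N'$ by $v$ gives (a). Multiplying the two circuits of $N_{0,c+1}$ above by $x_iw$ gives (b). The set $y_0^cB_{1,b}\subseteq B_{1,b+c}$ is independent, which together with (a) gives (c). Therefore $N$ is skew-representable, and so is $M$.
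\end{proof}

\subsection{From a division ring to a tropical ideal}

Over a division ring, the polynomials that vanish at a point form a left ideal provided that the coordinates of the point commute with each other (see \cite{AP21}). Coordinates of different points need not commute. The elements $(C,e)$ were added to $M$ so that points of this kind suffice.

\begin{proposition}\label{prop:sufficient}
If $M$ is skew-representable, then there is a tropical ideal $I$ with $V(I)=X_M$ and $H_I(d)=P_M(d)$ for all $d\geq 0$. If $M$ is representable over a field, then $I$ can be chosen realizable.
\end{proposition}
\begin{proof}
Let $M$ be represented by vectors $v_e$ that span a right vector space over a division ring $D$. For each circuit choose a relation $\sum_{e\in C}v_e\gamma_{C,e}=0$ with all $\gamma_{C,e}\neq0$, and put $v_{(C,e)}=v_e\gamma_{C,e}$. Define a matrix $(\pi_{S,i})$ with rows indexed by the blocks and columns indexed by $E$, as follows. The row of $\{e,(C,e)\}$ has $\gamma_{C,e}$ in column $e$ and $-1$ in column $(C,e)$. The row of $\{(C,e)\mid e\in C\}$ has $1$ in each column of that block. All other entries are $0$.

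Row $S$ has support $S$, its entries commute with each other, and $\sum_iv_i\pi_{S,i}=0$. Applying linear functionals to these equations gives $\rk M$ independent left linear relations among the columns. So the left span of the columns has dimension at most $r$.

\par\smallskip
We now move the rows into the torus. Let $D((s))$ be the division ring of Laurent series in a central variable $s$. Let $\md$ be the division ring of series $\sum_{c\in\mr}\alpha_c\varepsilon^c$ with well-ordered support, coefficients in $D((s))$ and $\varepsilon$ central \cite[\S14]{Lam01}. For non-zero $\alpha\in\md$ put $|\alpha|=t^{-c}$, where $c$ is the least exponent of $\varepsilon$ in $\alpha$, and put $|0|=0$. This is a multiplicative, non-archimedean absolute value with values in $\rma$. The series whose coefficients come from the prime field of $D$ form a central subfield $F$. It has infinite residue field, and $|F|=\rma$.

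Number the elements of $E$ by $1,\dots,|E|$ and set
$$\xi_{S,i}=\pi_{S,i}+\varepsilon\sum_{l\in E}s^l\pi_{S,l}.$$
The sum is non-zero, so $|\xi_{S,i}|$ is the $i$-th coordinate of $p_S$. The coordinates of the point $\xi_S=(\xi_{S,i})_{i\in E}$ commute with each other. The columns of $(\xi_{S,i})$ are central linear combinations of those of $(\pi_{S,i})$, so their left span over $\md$ has dimension at most $r$.

\par\smallskip
Consider the polynomial ring $\md[\bx,\by]$ in central variables. Put
$$\eta=(y_0,\,y_1,\,y_2,\,-y_0-y_1,\,-y_0-y_2).$$
For a bihomogeneous $f=\sum\alpha_{\bu,\bv}\bx^\bu\by^\bv$ define
$$f^S=\sum\alpha_{\bu,\bv}\,\xi_S^{\bu}\,\eta^\bv\in\md[y_0,y_1,y_2].$$
This is left linear in $f$, and we have $(x_if)^S=f^S\xi_{S,i}$ and $(y_kf)^S=f^S\eta_k$. Hence the bihomogeneous $f$ with $f^S=0$ for all $S$ span a bihomogeneous left ideal $J$. The vectors $(\xi_S^\bu)_S\in\md^m$, for $\bx^\bu$ of degree $a$, span a left vector space of dimension at most $\kappa(a)$. So in bidegree $(a,b)$ the ideal $J$ has codimension at most $\kappa(a)\binom{b+2}{2}$.

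Let $|f|\in\rma[\bx,\by]$ be obtained by applying the absolute value to each coefficient of $f$, and let $I=\{|f|\mid f\in J\}$. This set is closed under multiplication by scalars and by variables. It is closed under addition, since $|f+\mu g|=|f|+|g|$ for every $\mu\in F$ with $|\mu|=1$ whose residue avoids finitely many values. If $f,g\in J_d$ and $|f_u|=|g_u|\neq0$, then $h=|f-f_ug_u^{-1}g|$ satisfies the elimination axiom. So $I$ is a tropical ideal. Its Hilbert function is the codimension of $J_d$, which is at most $P_M(d)$ by (\ref{eq:PM}). If $D$ is a field then so is $\md$, and $I$ is realizable.

\par\smallskip
It remains to show that $V(I)=X_M$, for then Lemma \ref{lem:lowest} gives $H_I=P_M$. Let $\lambda\in\rma$ and $\beta\in Y$. Since $F$ has infinite residue field, we can find $\mu\in F$ and $\zeta\in F^5$ with $|\mu|=\lambda$, $|\zeta_k|=\beta_k$ and
$$\zeta_0+\zeta_1+\zeta_3=\zeta_0+\zeta_2+\zeta_4=0.$$
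Every $f\in J$ vanishes at $(\mu\xi_S,\zeta)$. A sum with a unique term of largest absolute value, that value being non-zero, cannot vanish. Hence $(\lambda p_S,\beta)\in V(I)$.

Conversely, let $(p,\beta)\in V(I)$. The forms $y_0+y_1+y_3$ and $y_0+y_2+y_4$ lie in $J$, so $\beta\in Y$. Suppose that $p$ is not a multiple of any $p_S$. Call a homogeneous $f\in\md[\bx]$ {\it dominated} if $|f|$ has a unique term of maximal value at $p$ and this value is non-zero. A product of dominated polynomials is dominated. We construct a dominated element of $J$, which is a contradiction.

Start with $f=1$ and treat the blocks one at a time. If $\alpha=f^S$ is zero, keep $f$. Otherwise choose $i,j$ with $p_i\neq p_j\,|\xi_{S,i}\xi_{S,j}^{-1}|$, and replace $f$ by
\begin{equation}\label{eq:step}
g=\big(x_i-\alpha\,\xi_{S,i}\,\xi_{S,j}^{-1}\,\alpha^{-1}x_j\big)\,f.
\end{equation}
The linear factor is dominated, so $g$ is dominated. We have $g^S=\alpha\xi_{S,i}-\alpha\xi_{S,i}=0$, and $g^{S'}=0$ whenever $f^{S'}=0$. After the last block we have a dominated element of $J$.
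\end{proof}

\begin{remark}\label{rem:weights}{\rm
For this ideal all maximal cells of $X_M^\circ$ have multiplicity one in the sense of \cite{MR22}. Indeed, run the last construction with $p=p_S$ for all blocks other than $S$, and then apply (\ref{eq:step}) to $S$ with arbitrary $i\neq j$. The initial form of the result at $p_S$ is a monomial times $x_i+x_j$. On a maximal cell of $Y$ the two linear forms in $\by$ also have binomial initial forms. The exponent differences of these binomials generate the lattice orthogonal to the cell, so the multiplicity is one.
}
\end{remark}

Propositions \ref{prop:necessary} and \ref{prop:sufficient} combine to the following theorem.

\begin{theorem}\label{thm:main}
For a connected matroid $M$ of rank at least $2$ the following are equivalent:
\begin{itemize}
\item[(i)] $M$ is representable over a division ring.
\item[(ii)] There is a tropical ideal $I$ with $V(I)=X_M$ and $H_I(d)=P_M(d)$ for all $d\geq0$.
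\item[(iii)] There is a tropical ideal $I$ with $X_M^\circ\subseteq V(I)$ and $H_I(d)\leq P_M(d)$ for some $d\geq1$.
\end{itemize}
The ideal in (ii) or in (iii) can be chosen realizable if and only if $M$ is representable over a field.
\end{theorem}

\begin{example}{\rm
The non-Pappus matroid is representable over a division ring but over no field. For this matroid $X_M$ carries a tropical scheme structure with Hilbert polynomial $P_M$. However, no projective scheme over any valued field has tropicalization $X_M$ and Hilbert polynomial $P_M$. The V\'amos matroid is not skew-representable, so for it every tropical ideal that vanishes on $X_M$ satisfies $H_I(d)>P_M(d)$ for all $d\geq1$.
}
\end{example}

\section{Undecidability and the absence of degree bounds}\label{sec:undecidable}

We use the theorem of \cite{KPY23} that no algorithm decides whether a given matroid is skew-representable. This remains true for connected matroids of rank at least $2$. Indeed, matroids of rank at most $1$ are representable, and any other matroid becomes connected if we delete its loops and add an element in general position. This does not affect skew-representability: if $v_1,\dots,v_k$ is a basis of a representation over $D$, then $\sum_lv_ls^l$ is in general position over $D((s))$.

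\begin{theorem}\label{thm:undecidable}
Let the input $X$ range over the finite unions of three dimensional tropical linear spaces in tropical projective spaces, given by integer data.
\begin{itemize}
\item[(i)] No algorithm decides, given $X$ and a polynomial $P$, whether there is a tropical ideal with variety $X$ and Hilbert polynomial $P$.
\item[(ii)] The same holds if $P$ is required to be the Hilbert function, if only the part of the variety in the torus is prescribed, or if all multiplicities are required to be one.
\item[(iii)] No algorithm computes from $X$ the least value of $H_I(1)$ over the tropical ideals $I$ with variety $X$.
\end{itemize}
\end{theorem}
\begin{proof}
The pair $(X_M,P_M)$ can be computed from $M$. By Theorem \ref{thm:main} and Remark \ref{rem:weights}, each of the questions in (i) and (ii) has a positive answer for this pair if and only if $M$ is skew-representable. For (iii), note that $X_M$ is the tropicalization of a union of linear spaces, so the least value exists. By Lemma \ref{lem:lowest} and Theorem \ref{thm:main}, it equals $P_M(1)$ if and only if $M$ is skew-representable.
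\end{proof}

We turn to the problem in which equations are prescribed instead of solutions. Put
$$h_r(d)=\binom{d+2}{2}+r\binom{d+1}{2}.$$
For a matroid $N$ on $E$, let $\mathcal F_N\subseteq\mb[\bx,\by]$ consist of the polynomials
$$\sum_{i\in C}x_i\ \ (C\mbox{ a circuit of }N),\qquad x_ix_j\ \ (i,j\in E),\qquad y_0+y_1+y_3,\qquad y_0+y_2+y_4.$$

\begin{theorem}\label{thm:equations}
\begin{itemize}
\item[(i)] Let $N$ be a connected matroid of rank $r\geq4$. Then $\mathcal F_N$ lies in a tropical ideal of $\mb[\bx,\by]$ with Hilbert function $h_r$ if and only if $N$ is skew-representable.
\item[(ii)] No algorithm decides, given $r$ and finitely many homogeneous polynomials over $\mb$ of degree at most $2$, whether they lie in a tropical ideal with Hilbert function $h_r$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $I\supseteq\mathcal F_N$ be a tropical ideal with Hilbert function $h_r$, and let $B$ be a basis of $N$. The supports of the monomial multiples of $\mathcal F_N$ are cycles. So the underlying matroid of $I_{b+1}$ is spanned by
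$$\Mon'_{b+1}\cup\{x_iv\mid i\in B,\ v\in\Mon'_b\}.$$
This set has $h_r(b+1)$ elements, hence it is a basis. Therefore the restriction to the monomials $x_iv$ with $(i,v)\in E\times\Mon_b$ satisfies (a), (b) and (c) of Proposition \ref{prop:monomials}, and $N$ is skew-representable.

Conversely, let $N$ be represented by vectors $v_i$ that span a left vector space $W$ over $D$. Replacing $D$ by $D((s))$, we may assume that its center is infinite. With $\eta$ as in the proof of Proposition \ref{prop:sufficient}, consider the surjective left linear map
$$D[\bx,\by]\longrightarrow D[y_0,y_1,y_2]\oplus W[y_0,y_1,y_2].$$
It sends $\by^\bv$ to $\eta^\bv$, sends $x_i\by^\bv$ to $v_i\eta^\bv$, and sends the monomials of higher $\bx$-degree to $0$. Its kernel is a homogeneous left ideal of codimension $h_r(d)$ in degree $d$. As before, the supports of the elements of the kernel form a tropical ideal. It contains $\mathcal F_N$, which proves (i).

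Part (ii) follows by applying (i) to the matroid $N=\widetilde M^*$ of Section \ref{sec:XM}.
\end{proof}

Over a field, Gotzmann's persistence theorem \cite{Got78} gives an explicit degree with the following property: if the graded pieces of an ideal have the prescribed dimensions up to that degree, then they generate an ideal with the prescribed Hilbert function. This is why Hilbert schemes can be described by finitely many equations. Tropical ideals are not determined by their low degree parts \cite{MR18}, but one might still hope to test for their existence in a bounded degree.

Let $\mathcal F$ be a set of homogeneous polynomials over $\mb$ of degree at most $2$ in $n$ variables, and let $r\leq n$. Call $(\mathcal F,r)$ {\it consistent up to degree} $g\geq2$ if for $0\leq d\leq g$ there are matroids of rank $h_r(d)$ on the monomials of degree $d$, such that the members of $\mathcal F$ are cycles and a variable times a cycle of degree less than $g$ is a cycle. By K\"onig's lemma, $\mathcal F$ lies in a tropical ideal with Hilbert function $h_r$ if and only if $(\mathcal F,r)$ is consistent up to every degree. There are finitely many pairs for each $n$. So there is a least degree $g(n)$ such that every pair that is consistent up to $g(n)$ comes from a tropical ideal.

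\begin{corollary}\label{cor:gotzmann}
The function $g(n)$ is not bounded above by any computable function.
\end{corollary}
\begin{proof}
Consistency up to a given degree can be tested by a finite search. A computable bound on $g(n)$ would therefore contradict Theorem \ref{thm:equations} (ii).
\end{proof}

\begin{remark}{\rm
Our arguments never deduce the equations of an ideal from its variety alone, and in general this cannot be done. Over $\mathbb C$ with the trivial valuation, the union of the line $x+y+z=0$ and the point $(1:1:1)$ has the same weighted tropical variety as the line, but its ideal contains no linear form. We do not know whether the realizability problem is decidable when only the variety is given, or when $X$ has dimension one or two.
}
\end{remark}

\end{document}
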